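\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mH}{\mathcal H}
\newcommand{\mD}{\mathcal D}
\newcommand{\Lw}{\mathcal L_\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[The optimal modulation condition]{Connes' trace formula on operator ideals and the optimal modulation condition}
\author{Claude}
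\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Connes' trace formula under a single hypothesis on the Ky Fan norms of the high frequency part of an operator, with no condition on its symbol. In Euclidean space the formula holds for every trace on every ideal of compact operators. On a closed manifold it holds for every trace on every ideal containing a Schatten class. For the weak ideals $\Lw$ the hypothesis is optimal: it describes the largest left ideal on which the formula is valid. We also find this largest left ideal for each individual Dixmier trace on a Lorentz ideal. As an application we prove Connes' integration formula for all traces and for densities in the classes $L\log^{a+1}L$.
\end{abstract}

\maketitle

\section{Introduction}

The symbol of an integral operator can be read off from its kernel, while its eigenvalues are usually out of reach. Connes' trace formula says that, in favourable cases, a singular trace takes the same value on these two sets of data. In this paper we determine how far this principle extends.

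\subsection*{Background}
Let $\mu(k,G)$, $k\ge0$, be the singular values of a bounded operator $G$. If $G$ is compact, let $\lambda(k,G)$ be its eigenvalues, counted with algebraic multiplicity and ordered by decreasing modulus. An \emph{ideal} will mean a non-zero two-sided ideal $\mJ$ of $\mathbb B(\mH)$ consisting of compact operators. A \emph{trace} on $\mJ$ is a linear functional $\tau$ with $\tau(BG)=\tau(GB)$ for $G\in\mJ$ and $B\in\mathbb B(\mH)$. No continuity is required.

Throughout, $\varphi:[0,\infty)\to(0,\infty)$ decreases to zero and satisfies $\sup_t\varphi(t)/\varphi(2t)<\infty$. The function $\Phi$ is positive, concave and increasing to infinity, with $\Phi(2t)/\Phi(t)\to1$. The associated weak ideal and Lorentz ideal are
$$\Lw=\{G:\mu(n,G)=O(\varphi(n))\},\qquad \mM_\Phi=\Big\{G:\sum_{k<n}\mu(k,G)=O(\Phi(n))\Big\}.$$
For $\varphi(t)=(1+t)^{-1}$ one writes $\Lw=\mL_{1,\infty}$. Each dilation invariant extended limit $\omega$ gives a \emph{Dixmier trace} on $\mM_\Phi$ \cite{D}, determined by
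$$\Tr_\omega(G)=\omega\Big(\frac1{\Phi(n)}\sum_{k<n}\mu(k,G)\Big),\qquad G\ge0.$$
If $\varphi=\Phi'$ is regularly varying of index $-1$, written $\varphi\in R_{-1}$, the same expression defines a trace on $\Lw$ for every extended limit $\omega$.

Let $X$ be either $\R^d$ or a closed $d$-dimensional Riemannian manifold $M$, with Laplacian $\Delta\le0$. Put
$$\Lambda=(1-\Delta)^{d/2},\qquad P_n=1_{[0,n]}(\Lambda).$$
We call $G\in\mathbb B(L_2(X))$ \emph{admissible} if $G=G1_K$ for some compact $K\subseteq X$. Admissible operators form a left ideal. It contains all compactly supported operators, and all bounded operators when $X=M$. Such an operator has a symbol $p_G$, see \eqref{symR} and \eqref{symM}. With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, we set
\begin{equation}\label{In}
I_n(G)=\frac1{(2\pi)^d}\int_X\int_{\langle\xi\rangle^d\le n}p_G(x,\xi)\dd\xi\dd x,\qquad n\ge1.
\end{equation}
For a compactly supported classical pseudo-differential operator of order $-d$, the quotient $I_n(G)/\log n$ converges to a multiple of the Wodzicki residue. Connes \cite{C} proved that the limit is $\Tr_\omega(G)$.

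\subsection*{Recent developments}
Kalton, Lord, Potapov and Sukochev \cite{KLPS} freed Connes' theorem from pseudo-differential calculus. They treated the Laplacian modulated operators in $\mL_{1,\infty}$, which are the Hilbert-Schmidt operators with $\|G(1-P_n)\|_2=O(n^{-1/2})$. For this class, traces other than those of Dixmier are covered too; see also \cite{LSZ,SSUZ,P1}.

Goffeng and Usachev \cite{GU} passed to the ideals $\Lw$ and used a weaker condition, originating in \cite{LSZ,GG}. An operator is \emph{weakly $\varphi$-Laplacian modulated} if
\begin{equation}\label{weak}
G=Y\varphi(\Lambda)^{1/p}\quad\text{for some $p\ge1$ and some $Y$ with }\mu(k,Y)=O(\varphi(k)^{1-1/p}).
\end{equation}
In our normalisation, their main result is the following.

\begin{thm}[{\cite[Theorem 1.3]{GU}}]\label{GUthm}
Let $\varphi=\Phi'$ be smoothly varying of index $-1$. Let $G\in\Lw(L_2(X))$ be compactly supported and weakly $\varphi$-Laplacian modulated, and suppose that $p_G$ has $\varphi$-reasonable decay. Then $I_n(G)=O(\Phi(n))$, and $\Tr_\omega(G)=\omega(I_n(G)/\Phi(n))$ for every extended limit $\omega$.
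\end{thm}

Reasonable decay is a weighted integrability condition on $|p_G|$ near large spheres; we comment on it in Remark \ref{decay}. A condition of the same kind occurs in \cite[Theorem 2.23]{GG}, where it is left unverified for the operators studied in that paper. Levitina and Usachev \cite[Theorem 5.8]{LU} extended the Euclidean case of Theorem \ref{GUthm} to continuous traces, at the price of a stronger decay condition. McDonald \cite[Appendix B]{McD} developed a variant of weak modulation adapted to powers of the logarithm. A spectral description of all traces on $\Lw$, for $\varphi\in R_{-1}$, was given by Ponge and Tian \cite{PT}.

\subsection*{Motivation}
Some hypothesis on $G$ is needed. For instance, let $G$ be the Fourier multiplier on the circle which equals $1/k$ at the frequency $2^k$, $k\ge1$, and vanishes elsewhere. It has Dixmier trace $1$, although $\Tr(GP_n)=O(\log\log n)$. The results above give sufficient conditions, and they suggest two questions.

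(i) Does the formula hold for all traces, and on other ideals, without any condition on the symbol?

(ii) Each known class of modulated operators is stable under left multiplication by bounded operators. What is the largest class with this property on which the formula holds?

\subsection*{Main results}
Both questions are answered in terms of the decreasing sequence
\begin{equation}\label{mn}
m_n(G)=\frac1n\sum_{k<n}\mu\big(k,G(1-P_n)\big),\qquad n\ge1.
\end{equation}
We say that $G$ is \emph{mean $\mJ$-modulated} if $\diag(m_n(G))\in\mJ$. For $\mJ=\Lw$ this means $m_n(G)=O(\varphi(n))$.

To feed the integrals \eqref{In} into an arbitrary trace we use Pietsch's dyadic diagonal operators \cite{P2}. For a scalar sequence $I=(I_n)_{n\ge1}$, let $\mD(I)=\diag(d_k)_{k\ge0}$, where
$$d_0=I_1,\qquad d_k=2^{-j}(I_{2^{j+1}}-I_{2^j})\quad\text{for }2^j\le k<2^{j+1}.$$
The \emph{residue} of $G$ is the operator $\Res(G)=\mD\big((I_n(G))_{n\ge1}\big)$. Ideals and traces are unitarily invariant, so we use them on any separable infinite-dimensional Hilbert space.

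\begin{thm}\label{A}
Let $\mJ$ be an ideal. If $X=M$, assume that $\mJ$ contains the Schatten class $\mL_p$ for some $p>0$. If $G$ is admissible and mean $\mJ$-modulated, then $G$ and $\Res(G)$ belong to $\mJ$, and
$$\tau(G)=\tau(\Res(G))\quad\text{for every trace $\tau$ on $\mJ$.}$$
\end{thm}

On weak ideals there is a converse. No regular variation is assumed.

\begin{thm}\label{B}
For an admissible operator $G$ the following are equivalent.
\begin{enumerate}
\item[(i)] $m_n(G)=O(\varphi(n))$.
\item[(ii)] $G\in\Lw$, and for every bounded $B$ we have $\Res(BG)\in\Lw$ and $\tau(BG)=\tau(\Res(BG))$ for all traces $\tau$ on $\Lw$.
\item[(iii)] $G\in\Lw$, and for every bounded $B$,
$$\sum_{k<n}\lambda(k,BG)=\frac1{(2\pi)^d}\int_X\int_{\langle\xi\rangle^d\le n}p_{BG}(x,\xi)\dd\xi\dd x+O(n\varphi(n)).$$
\end{enumerate}
\end{thm}

Thus (i) describes the largest left ideal of admissible operators in $\Lw$ on which Connes' formula holds for all traces. For a single Dixmier trace we have a similar result on the whole Lorentz ideal.

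\begin{thm}\label{Cthm}
Let $G\in\mM_\Phi$ be admissible. Then $I_n(G)=O(\Phi(n))$. For a dilation invariant extended limit $\omega$, put
$$\Res_\omega(G)=\omega\Big(\frac{I_n(G)}{\Phi(n)}\Big),\qquad\delta_\omega(G)=\omega\Big(\frac{n\,m_n(G)}{\Phi(n)}\Big).$$
Then
\begin{align*}
|\Tr_\omega(G)-\Res_\omega(G)|&\le\delta_\omega(G),\\
\delta_\omega(G)^2&\le\Tr_\omega(|G|)\big(\Tr_\omega(|G|)-\Res_\omega(|G|)\big).
\end{align*}
In particular, $\Tr_\omega(BG)=\Res_\omega(BG)$ for all bounded $B$ if and only if $\delta_\omega(G)=0$. If $G\ge0$, then $\Tr_\omega(G)\ge\Res_\omega(G)$, with equality if and only if $\delta_\omega(G)=0$.
\end{thm}

The Laplacian modulated operators of \cite{KLPS} are mean $\mL_{1,\infty}$-modulated, because $m_n(G)\le n^{-1/2}\|G(1-P_n)\|_2$. Weakly modulated operators are covered as well.

\begin{cor}\label{cor}
Let $\varphi=\Phi'\in R_{-1}$ and let $G$ be admissible. Suppose that $G$ is weakly $\varphi$-Laplacian modulated or, if $X=M$, that it is so locally. Then (i)--(iii) of Theorem \ref{B} hold, and so does the conclusion of Theorem \ref{GUthm}.
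\end{cor}

This removes the decay conditions of \cite{GU,LU}, the smoothness of $\varphi$ and the continuity of the trace. On a manifold our symbol is defined with the exponential map. The paper \cite{GU} allows any tubular neighbourhood map, but Example \ref{tub} shows that some restriction on this map is necessary.

The new class is strictly larger than the old ones. It contains $\Lambda^{-1/2}f\Lambda^{-1/2}$ for every $f\in L\log L(M)$, and these operators need not be weakly modulated. Theorem \ref{LlogL} computes their eigenvalue sums up to $O(1)$, and has a version for every power of the logarithm.

\subsection*{Organisation of the paper} $\,$

1. Section \ref{prel} recalls how traces are determined by finite rank truncations.

2. Section \ref{abstract} proves the three theorems for an abstract sequence of projections. Nothing is assumed about their rank.

3. Section \ref{euclid} deduces the Euclidean case. The projections $P_n$ are used directly, so no passage to a torus is needed.

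4. Section \ref{manifold} treats closed manifolds. The main step compares the sharp cut-off in the cotangent bundle with $P_n$ in operator norm.

5. Section \ref{examples} contains the application to unbounded densities.

\section{Preliminaries}\label{prel}

\subsection{Truncated traces}
We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert-Schmidt norms, and $\|G\|_{(n)}=\sum_{k<n}\mu(k,G)$ for the Ky Fan norms. The quotient $\|G\|_{(n)}/n$ decreases in $n$. If $Q$ is a projection of rank at most $n$, then $\|QG\|_1$ and $\|GQ\|_1$ are at most $\|G\|_{(n)}$.

For a scalar sequence $(x_n)_{n\ge1}$ we write $x_n=O(\mJ)$ if $|x_n|\le\mu(n-1,S)$ for some $S\in\mJ$ and all $n$. These sequences form a vector space containing the finitely supported ones. If $x_n=O(\mJ)$, then $x_{\lceil n/l\rceil}=O(\mJ)$ for each integer $l\ge1$, as one sees from $S\oplus\dots\oplus S$. For $\mJ=\Lw$ the notation means $x_n=O(\varphi(n))$.

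Fix a Schmidt expansion $G=\sum_k\mu(k,G)\langle\cdot,u_k\rangle v_k$ of each compact operator. When $G$ is normal, take an eigenvector expansion. Put
$$G_{[n]}=\sum_{k<n}\mu(k,G)\langle\cdot,u_k\rangle v_k,\qquad t_n(G)=\Tr G_{[n]}.$$
Then $\|G-G_{[n]}\|=\mu(n,G)$, and $G_{[n]}=QG$ for a projection $Q$ of rank at most $n$. If $F$ has rank at most $ln$, then $G_{[n]}-F$ has rank at most $(l+1)n$, so
\begin{equation}\label{trunc}
|t_n(G)-\Tr F|\le(l+1)n\big(\mu(n,G)+\|G-F\|\big).
\end{equation}
In particular, for $G,G'\in\mJ$ and scalars $\alpha,\beta$,
\begin{equation}\label{lin}
t_n(\alpha G+\beta G')=\alpha t_n(G)+\beta t_n(G')+n\,O(\mJ).
\end{equation}

\subsection{Traces on ideals}
We rely on two known results. Part (a) is due to Dykema, Figiel, Weiss and Wodzicki \cite{DFWW}, and part (b) to Kalton and Dykema \cite{K,DK}.

\begin{thm}\label{known}
\begin{enumerate}
\item[(a)] A self-adjoint $T\in\mJ$ is annihilated by all traces on $\mJ$ if and only if $\sum_{k<n}\lambda(k,T)=n\,O(\mJ)$.
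\item[(b)] Let $\mJ$ be a quasi-Banach ideal, for instance $\Lw$. If $G\in\mJ$, then $\diag(\lambda(k,G))\in\mJ$, and every trace takes the same value on it as on $G$.
\end{enumerate}
\end{thm}

The next two lemmas are a form of Pietsch's dyadic description of traces \cite{P2}. We derive them from Theorem \ref{known}.

\begin{lem}\label{equal}
Let $G,G'\in\mJ$. Then $\tau(G)=\tau(G')$ for all traces $\tau$ on $\mJ$ if and only if $t_n(G)-t_n(G')=n\,O(\mJ)$.
\end{lem}

\begin{proof}
Put $T=G-G'$. The common kernel of all traces is the span of the commutators $[B,S]$ with $S\in\mJ$, and this span is closed under adjoints. So it contains $T$ if and only if it contains $\Re T$ and $\Im T$. By Theorem \ref{known}(a), this means that the real sequences $t_n(\Re T)$ and $t_n(\Im T)$ are $n\,O(\mJ)$. Now use \eqref{lin}.
\end{proof}

Together with Theorem \ref{known}(b), this gives
\begin{equation}\label{eig}
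\sum_{k<n}\lambda(k,G)=t_n(G)+O(n\varphi(n)),\qquad G\in\Lw.
\end{equation}

\begin{lem}\label{dyadic}
For $G\in\mJ$ and a scalar sequence $I$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\mD(I)\in\mJ$, and $\tau(G)=\tau(\mD(I))$ for all traces $\tau$ on $\mJ$.
\item[(b)] There is $S\in\mJ$ with $|I_n-t_n(G)|\le n\mu(n-1,S)$ for $n=1,2,4,8,\dots$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $2^j\le k<2^{j+1}$. Under (a) we have $|d_k|\le\mu(2^j-1,\mD(I))$, since this entry is repeated $2^j$ times. Under (b) we have $|d_k|\le\mu(2^j,G)+3\mu(2^j-1,S)$. In either case $\sup_{k\ge n}|d_k|=O(\mJ)$ and $\mD(I)\in\mJ$. For $2^j\le n<2^{j+1}$, the estimate \eqref{trunc} now gives
$$t_n(\mD(I))=\sum_{k<n}d_k+n\,O(\mJ)=I_{2^j}+n\,O(\mJ).$$
Also $t_n(G)=t_{2^j}(G)+n\,O(\mJ)$. Both implications follow from Lemma \ref{equal}.
\end{proof}

\subsection{Dixmier traces}
An extended limit is a state on $\ell_\infty$ vanishing on $c_0$. It is dilation invariant if $\omega(c_{\lceil n/2\rceil})=\omega(c_n)$ for every bounded sequence $(c_n)_{n\ge1}$.

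\begin{lem}\label{dil}
Let $\omega$ be a dilation invariant extended limit.
\begin{enumerate}
\item[(a)] If $a_n\ge0$ is increasing and $O(\Phi(n))$, then $\omega\big((a_{2n}-a_{\lceil n/2\rceil})/\Phi(n)\big)=0$.
\item[(b)] If $x_n=O(\mM_\Phi)$, then $\omega(n|x_n|/\Phi(n))=0$.
\item[(c)] $\Tr_\omega(G)=\omega(t_n(G)/\Phi(n))$ for all $G\in\mM_\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Phi(\lceil n/2\rceil)/\Phi(n)\to1$, the positive functional $\omega'(b_n)=\omega(b_n/\Phi(n))$ is dilation invariant on sequences $b_n=O(\Phi(n))$. Hence
$$\omega'(a_{2n})=\omega'(a_{2\lceil n/4\rceil})\le\omega'(a_n)=\omega'(a_{\lceil n/2\rceil}),$$
which proves (a). For (b), take $a_n=\|S\|_{(n)}$ with $S\in\mM_\Phi$ and note that $\lfloor n/2\rfloor\mu(n-1,S)\le a_n-a_{\lceil n/2\rceil}$. By (b) and \eqref{lin}, the right side of (c) is linear in $G$. It equals $\Tr_\omega(G)$ for $G\ge0$.
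\end{proof}

\section{Mean modulated operators and formulas for their traces}\label{abstract}

In this section $(P_n)_{n\ge1}$ is any increasing sequence of orthogonal projections on $\mH$. We assume that there are an orthogonal projection $E$ and an integer $\kappa\ge1$ such that
\begin{equation}\label{kappa}
\|EP_n\|_1\le\kappa n,\qquad n\ge1.
\end{equation}
Define $m_n$ by \eqref{mn}. Each $m_n$ is a seminorm, and we have $m_{n+1}\le m_n$, $m_n(BG)\le\|B\|m_n(G)$ and $m_n(|G|)=m_n(G)$. In particular, the mean $\mJ$-modulated operators form a left ideal.

\begin{thm}\label{abs}
Theorems \ref{A}, \ref{B} and \ref{Cthm} hold for bounded operators $G=GE$ on $\mH$, when the symbol integrals $I_n(G)$ are replaced by $\Tr(GP_n)$. No restriction on $\mJ$ is needed.
\end{thm}

The proof rests on three lemmas.

\begin{lem}\label{member}
If $G=GE$ is bounded, then $\mu((2\kappa+1)n,G)\le2m_n(G)$. In particular, $m_n(G)=O(\mJ)$ implies $G\in\mJ$.
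\end{lem}

\begin{proof}
The positive contraction $T=EP_nE$ has trace at most $\kappa n$. Hence $Q=1_{(1/2,1]}(T)$ has rank at most $2\kappa n$. Let $h(t)=(1-t)^{-1}$ on $[0,1/2]$ and $h=0$ elsewhere. Then
$$G(1-Q)=G(1-T)h(T)=G(1-P_n)Eh(T).$$
Thus $\mu(n+2\kappa n,G)\le\mu(n,G(1-Q))\le2\mu(n,G(1-P_n))\le2m_n(G)$.
\end{proof}

\begin{lem}\label{key}
If $G=GE$ is compact, then
\begin{gather}
\big|t_n(G)-\Tr(GP_n)-\Tr\big(G_{[n]}(1-P_n)\big)\big|\le\kappa n\mu(n,G),\label{key1}\\
\|G_{[n]}(1-P_n)\|_1\le n\,m_n(G)\le\|G_{[n]}(1-P_n)\|_1+n\mu(n,G).\label{key2}
\end{gather}
\end{lem}

\begin{proof}
Write $G_{[n]}=QG$, where $Q$ is a projection of rank at most $n$. Then $G_{[n]}=G_{[n]}E$, so the left side of \eqref{key1} equals $|\Tr((G-G_{[n]})EP_n)|$. Now apply \eqref{kappa}. The first inequality in \eqref{key2} reads $\|QG(1-P_n)\|_1\le\|G(1-P_n)\|_{(n)}$. The second is the triangle inequality for $\|\cdot\|_{(n)}$.
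\end{proof}

The last lemma is stated for general cut-offs $A_n$, for use in Section \ref{manifold}.

\begin{lem}\label{ubp}
Let $G=GE\in\Lw$, and let $A_n$ be bounded operators with $\|EA_n\|_1=O(n)$. Suppose that for each bounded $B$,
$$\Tr(BGA_n)-t_n(BG)=O(n\varphi(n))\quad\text{along }n=2^j.$$
Then $\|G_{[n]}(1-A_n)\|_1=O(n\varphi(n))$ along $n=2^j$.
\end{lem}

\begin{proof}
We have
\begin{align*}
\Tr\big(BG_{[n]}(1-A_n)\big)={}&\big(\Tr(BG_{[n]})-t_n(BG)\big)+\big(t_n(BG)-\Tr(BGA_n)\big)\\
&+\Tr\big(B(G-G_{[n]})EA_n\big).
\end{align*}
The first term is at most $4n\|B\|\mu(n,G)$ in modulus, by \eqref{trunc}. The other two are $O(n\varphi(n))$ by the hypotheses. So the functionals
$$B\mapsto\frac{\Tr\big(BG_{[n]}(1-A_n)\big)}{n\varphi(n)},\qquad n=2^j,$$
are pointwise bounded on the Banach space $\mathbb B(\mH)$. By the uniform boundedness principle their norms are bounded. These norms are $\|G_{[n]}(1-A_n)\|_1/(n\varphi(n))$.
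\end{proof}

\begin{proof}[Proof of Theorem \ref{abs}]
In this proof $I_n(G)=\Tr(GP_n)$.

\emph{Theorem \ref{A}.} Let $m_n(G)=O(\mJ)$. Lemma \ref{member} gives $G\in\mJ$, and Lemma \ref{key} gives
\begin{equation}\label{main}
I_n(G)=t_n(G)+n\,O(\mJ).
\end{equation}
The conclusion follows from Lemma \ref{dyadic}.

\emph{Theorem \ref{B}.} If (i) holds for $G$, then it holds for $BG$. So (iii) follows from Lemma \ref{member}, \eqref{main} and \eqref{eig}. Next, (iii) implies (ii) by \eqref{eig} and Lemma \ref{dyadic}. Assume (ii). By Lemma \ref{dyadic}, the hypothesis of Lemma \ref{ubp} holds with $A_n=P_n$. Then \eqref{key2} gives $m_n(G)=O(\varphi(n))$ along $n=2^j$. Since $m_n(G)$ decreases and $\varphi(t)/\varphi(2t)$ is bounded, (i) follows.

\emph{Theorem \ref{Cthm}.} The bound $I_n(G)=O(\Phi(n))$ is immediate from \eqref{key1}. By \eqref{key1} and Lemma \ref{dil},
\begin{equation}\label{defect}
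\Tr_\omega(G)-\Res_\omega(G)=\omega\Big(\frac{\Tr\big(G_{[n]}(1-P_n)\big)}{\Phi(n)}\Big).
\end{equation}
The right side is non-negative when $G\ge0$. In general its modulus is at most $\delta_\omega(G)$, by \eqref{key2}.

Now let $T=|G|$. Then $T=TE$. Factoring $T_{[n]}(1-P_n)$ as the product of $T_{[n]}^{1/2}$ and $T_{[n]}^{1/2}(1-P_n)$, we get from \eqref{key2} that
$$n\,m_n(G)\le t_n(T)^{1/2}\,\Big(\Tr\big(T_{[n]}(1-P_n)\big)\Big)^{1/2}+n\mu(n,G).$$
Divide by $\Phi(n)$ and apply the Cauchy-Schwarz inequality for the state $\omega$. By Lemma \ref{dil} and \eqref{defect} for $T$, the result is the second inequality of the theorem. The remaining assertions follow because $\delta_\omega(BG)\le\|B\|\delta_\omega(G)$ and $|G|=U^*G$ for a partial isometry $U$.
\end{proof}

\section{The trace formula in Euclidean space}\label{euclid}

Let $X=\R^d$, let $K$ be compact, and let $G=G1_K$ be bounded. With $e_\xi(x)=\e^{i\langle x,\xi\rangle}$, the symbol of $G$ is
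\begin{equation}\label{symR}
p_G(x,\xi)=\e^{-i\langle x,\xi\rangle}\,G(1_Ke_\xi)(x).
\end{equation}
It is a bounded continuous function of $\xi$ with values in $L_2(\R^d)$. Put $\hat f(\xi)=\int f\,\overline{e_\xi}\dd x$. For $f\in L_2$ with $\hat f\in L_1$, Fourier inversion gives
\begin{equation}\label{quant}
Gf(x)=\frac1{(2\pi)^d}\int p_G(x,\xi)\hat f(\xi)\e^{i\langle x,\xi\rangle}\dd\xi.
\end{equation}
So for Hilbert-Schmidt $G$, the function $p_G$ is the $L_2$-symbol of \cite{KLPS,GU}, up to the placement of the factor $(2\pi)^{-d}$.

\begin{lem}\label{symtrace}
Condition \eqref{kappa} holds with $E=1_K$. If $G=G1_K$ is bounded, then the inner integral in \eqref{In} is an integrable function of $x$, and $I_n(G)=\Tr(GP_n)$.
\end{lem}

\begin{proof}
For unit lattice cubes $Q,Q'$ the operator $1_Q(x)1_{Q'}(-i\nabla)$ is of trace class \cite[Theorem 4.5]{Si}. Its trace norm does not depend on the cubes, by conjugation with translations and modulations. The set $K$ is covered by finitely many cubes, and the ball $\Omega_n=\{\langle\xi\rangle^d\le n\}$ by $O(n)$ cubes. This proves \eqref{kappa}.

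Hence $GP_n=\sum_ks_k\langle\cdot,u_k\rangle v_k$, with $s_k\ge0$, $\sum s_k<\infty$ and unit vectors $u_k,v_k$, where $\hat u_k$ is supported in $\Omega_n$. Comparison with \eqref{quant} shows that
$$p_G(x,\xi)=\sum_ks_k\,\e^{-i\langle x,\xi\rangle}v_k(x)\overline{\hat u_k(\xi)}\quad\text{in }L_2(\R^d\times\Omega_n).$$
Integration over $\Omega_n$ is continuous from this space to $L_2(\R^d)$. Therefore
$$(2\pi)^{-d}\int_{\Omega_n}p_G(\cdot,\xi)\dd\xi=\sum_ks_kv_k\overline{u_k}.$$
The last series also converges in $L_1(\R^d)$, and its integral is $\Tr(GP_n)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A}, \ref{B} and \ref{Cthm} for $X=\R^d$]
Combine Theorem \ref{abs} with Lemma \ref{symtrace}.
\end{proof}

The next proposition holds both on $\R^d$ and on $M$.

\begin{prop}\label{weakmean}
If $\varphi\in R_{-1}$ and $G$ is weakly $\varphi$-Laplacian modulated, then $m_n(G)=O(\varphi(n))$.
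\end{prop}

\begin{proof}
By \eqref{weak}, $n\,m_n(G)\le\|Y\|_{(n)}\varphi(n)^{1/p}$. The function $\varphi^{1-1/p}$ varies regularly with index $1/p-1>-1$. Karamata's theorem \cite[Theorem 1.5.11]{BGT} gives $\|Y\|_{(n)}=O(n\varphi(n)^{1-1/p})$.
\end{proof}

\begin{rem}\label{decay}
In \cite{GU} the operator is moved to a torus, and a lattice sum is compared with $I_n(G)$. Reasonable decay is introduced to control the difference. In the arXiv version it reads
$$\iint|p_G(x,\xi)|\,\langle t-\langle\xi\rangle^d\rangle^{-1}\dd x\dd\xi=o(\Phi(t)).$$
With this particular weight, the condition holds for every compactly supported Hilbert-Schmidt operator, by the Cauchy-Schwarz inequality. For $d\ge2$ this observation does not dispose of the problem, because the weight is too narrow to bound the error in \cite[Lemma 6.7]{GU}. Indeed, the lattice sum in that lemma is Lipschitz in $\xi$ uniformly in $t$. It therefore stays away from the indicator function of the ball on a layer of fixed width, whereas the weight is concentrated on a layer of width $t^{1/d-1}$. Our proof uses neither the condition nor that lemma.
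\end{rem}

\section{The trace formula on closed manifolds}\label{manifold}

Let $X=M$, with distance function $r(x,y)$ and injectivity radius $\iota$. By Weyl's law, \eqref{kappa} holds with $E=1$. So Theorem \ref{abs} applies, and it remains to compare $\Tr(GP_n)$ with the integral of a symbol.

\subsection{The symbol and the phase space cut-off}

\begin{dfn}
Fix $\rho\in C^\infty(M\times M)$, supported in $\{r<\iota\}$, with $\rho(x,x)=1$. The symbol of a Hilbert-Schmidt operator $G$ with kernel $K_G$ is
\begin{equation}\label{symM}
p_G(x,\xi)=\int_MK_G(x,y)\rho(x,y)\e^{i\langle\xi,\exp_x^{-1}y\rangle}\dd y,\qquad\xi\in T_x^*M.
\end{equation}
\end{dfn}

Symbols of this type go back to Widom \cite{W}. Consider the localized abstract symbol of \cite[Section 8.2]{GU}, formed with the exponential map and a partition of unity $\sum\chi_j^2=1$. Up to the normalisation of the Fourier transform, it is the case of \eqref{symM} where $\rho$ is $\sum_j\chi_j(x)\chi_j(y)$ divided by the Jacobian of $\exp_x$.

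For $R\ge0$ define a smoothing operator by
$$A(R)f(y)=\frac1{(2\pi)^d}\int_M\int_{|\xi|\le R}\rho(x,y)\e^{i\langle\xi,\exp_x^{-1}y\rangle}f(x)\dd\xi\dd x.$$
Let $A_n=A(R_n)$, where $\langle R_n\rangle^d=n$. By Fubini's theorem,
\begin{equation}\label{IA}
I_n(G)=\Tr(GA_n).
\end{equation}
If $G$ is bounded but not Hilbert-Schmidt, we read \eqref{In} as the pairing of the distribution $K_G$ with the smooth kernel of $A_n$, so that \eqref{IA} still holds.

The following proposition is the main analytic step.

\begin{prop}\label{cutoff}
Let $Z_n=A_n-P_n$ and $S_n=P_{2n}-P_{\lceil n/2\rceil}$. Then
$$\sup_n\|Z_n\|<\infty,\qquad\|Z_n-S_nZ_nS_n\|_1=O(n^{-N})\quad\text{for every }N.$$
\end{prop}

We prove it by slicing the ball $|\xi|\le R$ into spheres. An \emph{amplitude} will be a smooth function $a(x,\theta,y)$ on $S^*M\times M$ supported in $\{r(x,y)<\iota\}$. With $\psi=\langle\theta,\exp_x^{-1}y\rangle$ and $\lambda\ge0$, put
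$$T_\lambda[a]f(y)=\int_M\int_{S_x^*M}a(x,\theta,y)\e^{i\lambda\psi}f(x)\dd\theta\dd x.$$
The first lemma is proved by the dyadic argument familiar from spectral cluster estimates, cf.\ \cite{So}.

\begin{lem}\label{osc}
For each amplitude $a$ we have $\|T_\lambda[a]\|\le C\langle\lambda\rangle^{1-d}$.
\end{lem}

\begin{proof}
The kernel is uniformly bounded, so we may assume $d\ge2$ and $\lambda\ge1$. Take a smooth partition of unity $1=\beta_0(\lambda r)+\sum_\delta\beta(r/\delta)$. Here $\beta_0$ is supported in $[0,2]$, $\beta$ is supported in $[1/2,2]$, and $\delta=2^l/\lambda$ with $l\ge1$. Only $\delta\le2\iota$ contribute. By Schur's test, the piece cut out by $\beta_0$ has norm $O(\lambda^{-d})$.

For $\lambda r\ge1$, stationary phase in $\theta$ writes the kernel of $T_\lambda[a]$ as
$$\sum_\pm\e^{\pm i\lambda r(x,y)}b_\pm(x,y,\lambda),\qquad|\partial_{x,y}^\alpha b_\pm|\le C_\alpha(\lambda r)^{-\frac{d-1}2}r^{-|\alpha|}.$$
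On the support of $a$ we also have $|\partial^\alpha r|\le C_\alpha r^{1-|\alpha|}$. The matrix $r\,\partial_x\partial_yr$ has rank $d-1$ for $0<r<\iota$, because $y\mapsto\nabla_xr=-\exp_x^{-1}y/r$ is a submersion into the unit sphere. As $r\to0$ it is, up to $O(r)$, minus an orthogonal projection of rank $d-1$. Hence its $d-1$ non-zero singular values are bounded below on the support of $a$, off the diagonal.

Fix a small $c>0$. Cut the piece of scale $\delta$ by smooth partitions of unity in $x$ and in $y$, adapted to coordinate cubes of side $c\delta$ with bounded overlap. Each cube interacts with a bounded number of cubes, so it is enough to estimate the operator attached to one pair.

Rescale both variables by $\delta$. The operator becomes $\delta^d(\lambda\delta)^{-(d-1)/2}$ times a sum of two oscillatory integral operators with parameter $\lambda\delta$ and phases $\pm r/\delta$. The phases and amplitudes are bounded in $C^\infty$, and the supports are bounded, uniformly in all parameters. If $c$ is small enough, one fixed minor of size $d-1$ of the mixed Hessian is uniformly bounded away from zero on the pair of cubes.

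Freeze the two variables not involved in this minor. H\"ormander's estimate for non-degenerate phases in $d-1$ variables \cite[Theorem 2.1.1]{So} gives the $L_2$-bound $O((\lambda\delta)^{-(d-1)/2})$. By Minkowski's inequality, this bound survives integration over the frozen variables. So the piece of scale $\delta$ has norm $O(\delta^d(\lambda\delta)^{1-d})=O(\delta\lambda^{1-d})$. Summing over $\delta$ proves the lemma.
\end{proof}

\begin{lem}\label{helm}
For each amplitude $a$ there are amplitudes $a_0,a_1$, independent of $\lambda$, such that $(\Delta+\lambda^2)T_\lambda[a]=\lambda T_\lambda[a_1]+T_\lambda[a_0]$.
\end{lem}

\begin{proof}
With all derivatives taken in $y$,
$$(\Delta+\lambda^2)(a\e^{i\lambda\psi})=\Big(\lambda^2(1-|\nabla\psi|^2)a+i\lambda(2\nabla\psi\cdot\nabla a+a\Delta\psi)+\Delta a\Big)\e^{i\lambda\psi}.$$
It suffices to find a smooth vector field $L$, tangent to the spheres $S_x^*M$, with $1-|\nabla\psi|^2=L\psi$. The first term then equals $-i\lambda aL(\e^{i\lambda\psi})$, and we integrate by parts in $\theta$.

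After a partition of unity in $x$, we may fix a smooth orthonormal frame. Let $v$ be the corresponding normal coordinates of $y$ centred at $x$, so that $\psi=\theta\cdot v$. Put
$$\alpha_k(v)=\theta_k-\sum_jg^{jk}(v)\theta_j.$$
Then $1-|\nabla\psi|^2=\sum_k\alpha_k\theta_k$. The Gauss lemma gives $\sum_l\alpha_lv_l=0$, and differentiation gives $\alpha_k=-\sum_lv_l\partial_k\alpha_l$. Define the antisymmetric matrix
$$c_{kl}=\int_0^1(\partial_l\alpha_k-\partial_k\alpha_l)(tv)\,t\dd t,$$
which is smooth in $(x,\theta,v)$. We obtain
$$\sum_lc_{kl}v_l=\int_0^1\frac{\mathrm d}{\mathrm dt}\big(t\alpha_k(tv)\big)\dd t=\alpha_k(v).$$
So $L=\sum_{k,l}c_{kl}\theta_k\partial_{\theta_l}$ satisfies $L\psi=1-|\nabla\psi|^2$. It is tangent to the sphere because $(c_{kl})$ is antisymmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cutoff}]
Put $D=\sqrt{-\Delta}$ and $\sigma_\lambda=(2\pi)^{-d}\lambda^{d-1}T_\lambda[\rho]$, so that $A(R)=\int_0^R\sigma_\lambda\dd\lambda$. Lemmas \ref{osc} and \ref{helm} give $\|(D^2-\lambda^2)^N\sigma_\lambda\|\le C_N\langle\lambda\rangle^N$ for every integer $N\ge0$. Since $\langle s-\lambda\rangle\le C(1+|s^2-\lambda^2|/\langle\lambda\rangle)$ for $s,\lambda\ge0$, it follows that
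\begin{equation}\label{sigma}
\|\langle D-\lambda\rangle^N\sigma_\lambda\|\le C_N,\qquad\lambda\ge0.
\end{equation}

For smooth $f$, Fourier inversion in normal coordinates and $\rho(x,x)=1$ show that $A(R)^*f\to f$ uniformly as $R\to\infty$. Thus $P_nA(R)\to P_n$, and
$$Z_n=(1-P_n)A_n-P_n(1-A_n)=\int_0^{R_n}(1-P_n)\sigma_\lambda\dd\lambda-\int_{R_n}^\infty P_n\sigma_\lambda\dd\lambda.$$
Note that $P_n=1_{[0,R_n]}(D)$. So in both integrals $R_n$ lies between $\lambda$ and every eigenvalue $s$ of $D$ that occurs. For such $s$ and $\lambda$ we have $\langle s-R_n\rangle^N\langle R_n-\lambda\rangle^2\le\langle s-\lambda\rangle^{N+2}$. Therefore \eqref{sigma} gives
\begin{equation}\label{Z}
\|\langle D-R_n\rangle^NZ_n\|\le C_{N+2}\int_\R\langle R_n-\lambda\rangle^{-2}\dd\lambda=\pi C_{N+2}.
\end{equation}
The case $N=0$ is the first claim.

The kernel of $A_n$ is $\rho$ times a real function of $r(x,y)$. So $A_n^*$ is the operator of the same type built from $\overline{\rho(y,x)}$, and \eqref{Z} holds for $Z_n^*$ too.

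Let $n\ge2$. On the range of $1-S_n$, the eigenvalues $s$ of $D$ satisfy
$$|s-R_n|\ge|\langle s\rangle-n^{1/d}|\ge c\max(\langle s\rangle,n^{1/d}).$$
By Weyl's law, $\|(1-S_n)\langle D-R_n\rangle^{-N'}\|_1=O(n^{-N})$ when $N'$ is large enough. Hence $(1-S_n)Z_n$ and $Z_n(1-S_n)$ have trace norm $O(n^{-N})$. This gives the second claim.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{A}, \ref{B} and \ref{Cthm} for $X=M$]
Put $n'=\lceil n/2\rceil$. The projection $S_n$ has rank at most $2\kappa n$, and $S_n\le1-P_{n'}$. Hence
$$\|GS_n\|_1\le\|G(1-P_{n'})\|_{(2\kappa n)}\le2\kappa n\,m_{n'}(G).$$
By \eqref{IA} and Proposition \ref{cutoff}, for every $N$,
$$|I_n(G)-\Tr(GP_n)|\le Cn\,m_{n'}(G)+C_N\|G\|n^{-N}.$$
If $\mJ$ contains a Schatten class, then $n^{-N}=O(\mJ)$ for some $N$. So \eqref{main} holds for the symbol integrals of every mean $\mJ$-modulated operator. Theorem \ref{A} follows as before.

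Every $\Lw$ contains a Schatten class, because $\varphi(t)/\varphi(2t)$ is bounded. So the implications (i)$\Rightarrow$(iii)$\Rightarrow$(ii) of Theorem \ref{B} also follow as before. Assume (ii). Proposition \ref{cutoff} gives $\|A_n\|_1=O(n)$ and $\|A_n(1-P_{2n})\|_1=O(n^{-N})$. By Lemmas \ref{dyadic} and \ref{ubp}, along $n=2^j$ we have
$$\|G_{[n]}(1-P_{2n})\|_1\le\|G_{[n]}(1-A_n)\|_1+\|G\|\,\|A_n(1-P_{2n})\|_1=O(n\varphi(n)).$$
Since $\|G-G_{[n]}\|=O(\varphi(n))$, we get $m_{2n}(G)=O(\varphi(n))$ along $n=2^j$. This implies (i).

For Theorem \ref{Cthm}, let $0\le T\in\mM_\Phi$. The sequence $a_n=\Tr(TP_n)$ is increasing and $O(\Phi(n))$. Proposition \ref{cutoff} gives
$$|I_n(T)-a_n|\le C\|S_nTS_n\|_1+o(1)=C(a_{2n}-a_{n'})+o(1).$$
So $I_n(T)=O(\Phi(n))$, and $\Res_\omega(T)=\omega(\Tr(TP_n)/\Phi(n))$ by Lemma \ref{dil}(a). By linearity, both statements hold for all $T\in\mM_\Phi$. Now apply Theorem \ref{abs}.
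\end{proof}

An operator $G$ on $L_2(M)$ is \emph{locally} weakly $\varphi$-Laplacian modulated \cite[Definition 8.5]{GU} if the following holds. For every chart $\gamma:U\to\R^d$, with $U$ not necessarily connected, and all $\chi,\chi'\in C_c^\infty(U)$, the operator $\chi G\chi'$ transported by $\gamma$ satisfies \eqref{weak} on $\R^d$.

\begin{prop}\label{local}
If $\varphi\in R_{-1}$ and $G$ is locally weakly $\varphi$-Laplacian modulated, then $m_n(G)=O(\varphi(n))$.
\end{prop}

\begin{proof}
Take a partition of unity so fine that any two of its supports lie in a common chart. Then $G$ is a finite sum of operators $BG'Y$. Here $B$ is bounded, $G'$ is compactly supported and weakly modulated on $\R^d$, and $Yf=(\chi f)\circ\gamma^{-1}$ with $\chi\in C_c^\infty(U)$.

Let $P'_l$ denote the Euclidean spectral projections, and note that $P'_1=0$. Since $Y^*$ maps $H^1(\R^d)$ boundedly to $H^1(M)$, we have $\|P'_lY(1-P_n)\|\le C(l/n)^{1/d}$. Let $G'=G'1_K$. By Proposition \ref{weakmean} and Lemmas \ref{member}, \ref{key} and \ref{symtrace},
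$$\|G'(P'_{2l}-P'_l)\|_1\le\|G'_{[l]}(1-P'_l)\|_1+\mu(l,G')\|1_KP'_{2l}\|_1=O(l\varphi(l)).$$
For $2^J\le n<2^{J+1}$ we conclude that
$$\|G'Y(1-P_n)\|_{(n)}\le\|G'(1-P'_{2^J})\|_{(n)}+C\sum_{j<J}2^j\varphi(2^j)(2^j/n)^{1/d}.$$
The first term is $O(n\varphi(n))$ by Proposition \ref{weakmean}. So is the sum, because Potter's bound \cite[Theorem 1.5.6]{BGT} gives $l\varphi(l)\le Cn\varphi(n)(n/l)^{1/(2d)}$ for $1\le l\le n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Propositions \ref{weakmean} and \ref{local} give condition (i) of Theorem \ref{B}, hence also (ii) and (iii). By (iii) and \eqref{eig}, $I_n(G)=t_n(G)+O(n\varphi(n))$. Karamata's theorem gives $n\varphi(n)=o(\Phi(n))$. So $I_n(G)=t_n(G)+o(\Phi(n))=O(\Phi(n))$. Finally, \eqref{lin} shows that $\Tr_\omega(G)=\omega(t_n(G)/\Phi(n))$ on $\Lw$ for every extended limit $\omega$.
\end{proof}

\begin{example}\label{tub}
The exponential map in \eqref{symM} cannot be replaced by an arbitrary tubular neighbourhood map. Let $M=\R^2/\Z^2$, write $z=y-x$, and fix $z_0=(\epsilon,0)$ with $\epsilon>0$ small. Let $\rho=1$ for $|z|\le2\epsilon$. The map $z\mapsto z_1z/|z|$ fixes $z_0$, and its derivative there is the identity. So it agrees near $z_0$ with a diffeomorphism $\zeta$ of $\R^2$ which is the identity outside a small disc around $z_0$. Use $\zeta(y-x)$ in place of $\exp_x^{-1}y$.

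Let $b\ge0$ be a non-zero bump function supported near $z_0$, where $|\zeta(z)|=z_1$. Let $G$ have the kernel
$$k(z)=b(z)\sum_{j\ge0}2^{-j/4}\e^{i2^jz_1}.$$
This is a Fourier multiplier, and $G(1-\Delta)^{1/16}$ is of trace class. So $G$ is weakly $\varphi$-Laplacian modulated for every $\varphi\in R_{-1}$. With $J_1$ the Bessel function, the modified symbol integral over $|\xi|\le R$ equals
$$\int k(z)\frac{RJ_1(Rz_1)}{2\pi z_1}\dd z=cR^{1/2}\int k(z)z_1^{-3/2}\cos\Big(Rz_1-\frac{3\pi}4\Big)\dd z+O(R^{-1/2}),$$
where $c>0$. For $R=2^j$, the non-oscillating part of the $j$-th term has modulus $c'R^{1/4}$ with $c'>0$. One integration by parts shows that all other terms add up to $O(R^{-1/2})$. So along $n=1+4^j$ the symbol integrals grow like $n^{1/8}$, and they are not $O(\Phi(n))$.
\end{example}

\section{Examples from noncommutative integration}\label{examples}

Fix $a\ge0$. In this section $\varphi(t)=\log^a(\e+t)/(\e+t)$, modified on a bounded interval so as to be decreasing. On the closed manifold $M$ put
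$$V=\Lambda^{-1}\log^a(\e\Lambda),\qquad G_f=V^{1/2}fV^{1/2},\quad f\in L_\infty(M).$$
Let $\nu$ be the normalised volume, and let $f^*$ be the decreasing rearrangement of $|f|$ with respect to $\nu$. The space $L\log^{a+1}L(M)$ is the completion of $L_\infty(M)$ in the norm
$$\|f\|_{[a]}=\int_0^1f^*(t)\log^{a+1}(\e/t)\dd t.$$
Let $c_d$ be $(2\pi)^{-d}$ times the volume of the unit ball of $\R^d$.

\begin{thm}\label{LlogL}
The map $f\mapsto G_f$ extends continuously to $L\log^{a+1}L(M)$, and
\begin{equation}\label{norm}
\|G_f\|+\sup_{n\ge1}\frac{m_n(G_f)}{\varphi(n)}\le C\|f\|_{[a]}.
\end{equation}
For every $f\in L\log^{a+1}L(M)$ we have $G_f\in\Lw$ and
$$\sum_{k<n}\lambda(k,G_f)=c_d\,\frac{\log^{a+1}n}{a+1}\int_Mf\dd x+O(\log^an).$$
Consequently, for every trace $\tau$ on $\Lw$,
$$\tau(G_f)=c_d\,\tau\big(\diag(\varphi(k))\big)\int_Mf\dd x.$$
\end{thm}

\begin{rem}
For $a=0$, the inclusion $G_f\in\mL_{1,\infty}$ is the known Cwikel-Solomyak estimate, and the Weyl asymptotics of $G_f$ are known too \cite{Sol,Ro,SZ,Po}. Liu and Zhang \cite{LZ} recently obtained their analogues on quantum tori, avoiding spatial localisation, as the proof below also does. Weyl asymptotics give the remainder $o(\log n)$ and determine the continuous traces. They do not determine all traces \cite{PT}. The point of Theorem \ref{LlogL} is the bound \eqref{norm} and the resulting remainder.

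The left side of \eqref{norm} is a norm, whereas $\Lw$ is only quasi-normed. This permits the classical reduction to indicator functions, as in Yano's extrapolation theorem.
\end{rem}

\begin{proof}[Proof of Theorem \ref{LlogL}]
Let $e(x,t)$ be the kernel of $1_{[0,t]}(\Lambda)$ on the diagonal. The local Weyl law \cite{H} states that, uniformly in $x$,
\begin{equation}\label{weyl}
e(x,t)=c_dt+O(t^{1-1/d}),\qquad t\ge1.
\end{equation}
Below, the constants in $\lesssim$ depend only on $M$ and $a$.

\emph{Step 1: indicator functions.} Let $q$ be the indicator function of a set of $\nu$-measure $1/N$, where $N\ge1$ is real. Fix $n\ge1$ and put $W=V^{1/2}$. Write $W=W_-+W_0+W_+$, according to whether $\Lambda<nN^{-3}$, $nN^{-3}\le\Lambda\le nN^3$ or $\Lambda>nN^3$. Weyl's law gives
\begin{align*}
\|W\|_{(n)}&\lesssim n\varphi(n)^{1/2},&\|W(1-P_n)\|&\lesssim\varphi(n)^{1/2},\\
\|W_-\|_1&\lesssim N^{-1}n\varphi(n)^{1/2},&\|W_+\|&\lesssim N^{-1}\varphi(n)^{1/2}.
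\end{align*}
Since $W_-(1-P_n)=0$,
$$G_q(1-P_n)=\big(W_-qW+W_+qW+W_0qW_++W_0qW_0\big)(1-P_n).$$
By the four bounds above, each of the first three terms has Ky Fan norm $\|\cdot\|_{(n)}\lesssim N^{-1}n\varphi(n)$.

The Ky Fan norm of the last term is at most $\Tr(W_0qW_0)$. The interval $[nN^{-3},nN^3]$ meets $O(\log(\e N))$ dyadic intervals $[2^j,2^{j+1})$ with $j\ge0$. By \eqref{weyl}, each of them contributes to this trace at most a constant times
$$N^{-1}2^j\varphi(2^j)\lesssim N^{-1}\log^a(\e+nN^3)\lesssim N^{-1}\log^a(\e N)\,n\varphi(n).$$
Therefore
$$\frac{m_n(G_q)}{\varphi(n)}\lesssim N^{-1}\log^{a+1}(\e N)\le\|q\|_{[a]}.$$
For $n=1$ we have $W_-=0$. The same argument without the factor $1-P_n$ then gives $\|G_q\|\lesssim\|q\|_{[a]}$.

\emph{Step 2: general densities.} A bounded $f\ge0$ is the uniform limit, as $\epsilon\to0$, of the finite sums $\epsilon\sum_{i\ge1}1_{\{f>i\epsilon\}}$. Moreover,
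$$\epsilon\sum_{i\ge1}\|1_{\{f>i\epsilon\}}\|_{[a]}\le\int_0^\infty\|1_{\{f>s\}}\|_{[a]}\dd s=\|f\|_{[a]}.$$
Each $m_n$ is a seminorm, continuous in the operator norm. So Step 1 gives \eqref{norm} for such $f$. Splitting into four non-negative parts gives it for all bounded $f$, and density gives the general case.

\emph{Step 3: eigenvalues.} Theorem \ref{abs} now gives $G_f\in\Lw$ and
$$\sum_{k<n}\lambda(k,G_f)=\Tr(G_fP_n)+O(\log^an).$$
We have
$$\Tr(G_fP_n)=\int_Mf(x)\int_{[1,n]}\frac{\log^a(\e t)}t\,\mathrm d_te(x,t)\dd x.$$
By \eqref{weyl} and integration by parts, the inner integral is $c_d\log^{a+1}(\e n)/(a+1)+O(1)$, uniformly in $x$. This proves the asymptotic formula. Finally, $\sum_{k<n}\varphi(k)=\log^{a+1}n/(a+1)+O(\log^an)$, so the trace formula follows from \eqref{eig} and Lemma \ref{equal}.
\end{proof}

\begin{example}
The operators $G_f$ need not be weakly modulated. Let $f=r^{-d}\log^{-a-3}(1/r)$ on a small ball around $x_0$, where $r=r(x_0,\cdot)$, and let $f=0$ elsewhere. Then $f\in L\log^{a+1}L(M)$.

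Suppose that $G_f$ is weakly $\varphi$-Laplacian modulated, globally or locally. By \eqref{weak}, it is then bounded from $H^{-s}(M)$ to $L_2(M)$ for some $s\in(0,d/2]$. For smooth $u$ and $w=V^{-1/2}u$ we get
$$\int_Mf|u|^2\dd x=\langle G_fw,w\rangle\le C\|u\|_{H^{d/2-s}}\|u\|_{H^{d/2}}.$$
Take for $u$ a bump function of height $1$ and width $\epsilon$ centred at $x_0$. The right side is $O(\epsilon^s)$, while the left side is at least $c\log^{-a-2}(1/\epsilon)$. This is impossible for small $\epsilon$. So the class in Theorem \ref{B} is strictly larger than that of the weakly modulated operators.
\end{example}

\end{document}
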